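\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym,a4,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof\,}}{\hfill$\Box$\medskip}

\title{Maker-Breaker $k$-connectivity games on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much of the vertex-connectivity of an arbitrary graph Maker can retain when playing on its edges. We prove that, on every $K$-connected graph with $n$ vertices and against every bias $b$, he can build a spanning subgraph of connectivity $K/(b+1)-O(\sqrt{K\log n/b})$. This is asymptotically best possible whenever $K/b\gg\log n$. For the unbiased game we also prove a bound that does not depend on $n$: Maker wins the $k$-vertex-connectivity game on every $200k$-connected graph. This is a vertex-connectivity version of Lehman's theorem, with a linear bound in place of the quadratic one given by rigidity theory. Together, the two theorems determine the order of the connectivity that guarantees Maker's win, for every $k$ and every bias.
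\end{abstract}

\section{Introduction}
\label{sec::intro}

Let $G$ be a graph and let $k$ and $b$ be positive integers. The $(1:b)$ \emph{$k$-vertex-connectivity game} on $G$ is played by Maker and Breaker. In each round Breaker takes $b$ free edges of $G$ (or all of them, if fewer remain) and then Maker takes one. Maker wins if his edges eventually form a $k$-connected spanning subgraph of $G$. The game is \emph{unbiased} if $b=1$. Throughout, connectivity means vertex-connectivity unless stated otherwise. All our results for Maker remain true if he moves first.

The game is well understood on the complete graph. Improving a result of~\cite{HKSS}, Ferber and Hefetz~\cite{FH} showed that, for fixed $k\geq2$ and large $n$, Maker wins the unbiased game on $K_n$ in $\lfloor kn/2\rfloor+1$ moves. They used this to solve the corresponding strong game. At the other end of the range, the pseudorandom graphs which Maker builds in~\cite{FKPS} are $(1/2-o(1))n$-connected.

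For general boards the model result is Lehman's theorem~\cite{Lehman}. Combined with the tree packing theorem of Nash-Williams and Tutte, it shows that Maker can build a spanning tree in the unbiased game on every $4$-edge-connected graph, and a $k$-edge-connected spanning subgraph on every $4k$-edge-connected graph. The general question of how much of a property of the board Maker can keep was studied by Alon, Hefetz and Krivelevich~\cite{AHK}.

Both standard approaches lose a large factor when applied to vertex-connectivity. The first is to use Beck's criterion~\cite{Beck82} for the edge cuts of all the graphs $G-S$ with $|S|<k$. There can be about $n^{k-1}$ such sets, so this requires connectivity of order $bk\log n$. The second is to use Lehman's strategy. A supply of edge-disjoint $k$-connected subgraphs is not enough for it, because the strategy relies on the exchange property of a matroid. Garamv\"olgyi, Jord\'an, Kir\'aly and Vill\'anyi~\cite{GJKV} proved that every $20k(k+1)$-connected graph has two edge-disjoint spanning subgraphs which are rigid in dimension $k$; see~\cite{BBY} for sharp results of this type. Rigid graphs are the spanning sets of a matroid and are $k$-connected, so Maker wins the unbiased game on such a board. However, quadratic connectivity is needed to guarantee even one rigid spanning subgraph~\cite{LY}.

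At a vertex of degree $K$, Breaker can restrict Maker to $K/(b+1)$ edges. Our first theorem says that Maker gets essentially this share of the connectivity of every graph.

\begin{theorem}\label{th::share}
Let $G$ be a $K$-connected graph on $n$ vertices and let $b$ be a positive integer. Put $h=K/(b+1)$ and $L=\lceil\log_2n\rceil$. In the $(1:b)$ game on $G$, Maker can build a spanning subgraph whose connectivity is greater than $h-150\sqrt{hL}$. In particular, he wins the $k$-vertex-connectivity game if
\[
K\geq(b+1)\big(k+150\sqrt{kL}+22500L\big).
\]
\end{theorem}

For $b\geq2$ the dependence on $n$ cannot be avoided. Our second theorem removes it in the unbiased game.

\begin{theorem}\label{th::linear}
For every positive integer $k$, Maker wins the unbiased $k$-vertex-connectivity game on every $200k$-connected graph.
\end{theorem}

Let $\kappa^*(n,k,b)$ be the least $K$ such that Maker wins the $(1:b)$ $k$-vertex-connectivity game on every $K$-connected graph with $n$ vertices.

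\begin{corollary}\label{cor::threshold}
Let $n\geq2b(k+\ln n)$. Then, with absolute implied constants,
\[
\kappa^*(n,k,b)=\begin{cases}\Theta(k)&\text{if }b=1,\\ \Theta\big(b(k+\log n)\big)&\text{if }b\geq2.\end{cases}
\]
If $k/\log n\to\infty$, then $\kappa^*(n,k,b)=(1+o(1))(b+1)k$, uniformly in $b$.
\end{corollary}

These wins can also be made fast.

\begin{corollary}\label{cor::fast}
Consider the unbiased $k$-vertex-connectivity game on a graph $G$ with $n$ vertices, and let $L=\lceil\log_2n\rceil$.
\begin{enumerate}[(i)]
\item If $G$ is $200k$-connected, then Maker can win within $100kn$ moves.
\item If $G$ is $K$-connected for $K=\lceil2k+300\sqrt{kL}+45000L\rceil$, then Maker can win within $Kn/2$ moves. If $G$ is also regular, then $(K+2)n/4$ moves suffice.
\end{enumerate}
\end{corollary}

Thus, for $k\gg\log n$, Maker wins in $(1+o(1))kn/2$ moves on every regular board of connectivity at least $(2+o(1))k$. Neither constant can be improved, and the duration agrees asymptotically with the one found in~\cite{FH} for $K_n$. We have not tried to optimize the other numerical constants.

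The paper is arranged as follows. Section~\ref{sec::guess} shows how to guess the two sides of a vertex cut without guessing the separator, which is the main idea behind Theorem~\ref{th::share}. Section~\ref{sec::aux} contains the auxiliary games. Theorem~\ref{th::share} is proved in Section~\ref{sec::biased}, Theorem~\ref{th::linear} in Section~\ref{sec::unbiased}, and the corollaries in Section~\ref{sec::cor}. Section~\ref{sec::open} discusses what remains open.

\subsection{Notation and terminology}

Graphs are finite and simple unless they are called multigraphs. The board is $G=(V,E)$, with $n=|V|$ and $L=\lceil\log_2n\rceil$. We write $M$ and $B$ for the sets of edges currently owned by Maker and Breaker, and $E(X,Y)$ for the set of edges of $G$ between disjoint sets $X$ and $Y$.

A \emph{split} is an ordered partition $(A,S,Z)$ of $V$ in which $A$ and $Z$ are nonempty. Its \emph{order} is $|S|$. A pair of vertices \emph{crosses} the split if one of them is in $A$ and the other is in $Z$. For $n>k$, a graph on $V$ is $k$-connected if and only if every split of order less than $k$ is crossed by one of its edges.

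\section{Guessing the sides of a split}
\label{sec::guess}

A set $X\subseteq V$ \emph{fits} the split $(A,S,Z)$ if $A\subseteq X\subseteq A\cup S$. The following proposition is a vertex analogue of Karger's bound on the number of small edge cuts. Like~\cite{Karger}, we describe a cut by the edges in which it meets a spanning tree. The important feature is that the bound does not deteriorate with $|S|$.

\begin{proposition}\label{prop::guess}
Let $G$ be $K$-connected, where $K\geq80L$. There is a random set $X\subseteq V$ such that, for every split $(A,S,Z)$ of order at most $K/2$,
\[
\Pr\big(X\text{ fits }(A,S,Z)\big)\geq2^{-504L|E(A,Z)|/K}.
\]
\end{proposition}

We use the following reduction theorem of Hind and Oellermann.

\begin{theorem}[\cite{HO}; see also \cite{CK}]\label{th::HO}
Let $T$ be a set of vertices in a multigraph. Suppose that any two vertices of $T$ are joined by $K$ paths, no two of which share an edge or a vertex outside $T$. If an edge has both ends outside $T$, then either its deletion or its contraction preserves this property.
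\end{theorem}

\begin{lemma}\label{lem::trees}
Let $G$ be $K$-connected and let $T\subseteq V$ with $|T|\geq2$. There is a family ${\cal T}(T)$ of edge-disjoint trees in $G$, no two sharing a vertex outside $T$, with the following property. For every partition of $T$ into two nonempty parts, at least $K$ of the trees meet both parts.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{th::HO}, discarding loops, until no edge has both ends outside $T$. Each remaining vertex outside $T$ was obtained by contracting a tree of $G-T$. Extend this tree by one edge to each of its neighbors in $T$. In addition, regard each edge of $G[T]$ as a tree.

Given a partition of $T$, take $K$ paths as in Theorem~\ref{th::HO} between two vertices in different parts, in the reduced multigraph. Each path passes from one part to the other either along an edge of $G[T]$ or through a single vertex outside $T$. This gives $K$ different trees which meet both parts.
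\end{proof}

We discard the trees with fewer than two vertices in $T$. For each remaining tree, take a closed walk which traverses each of its edges twice, and list the vertices of $T$ in the order of their first visits. This defines a cycle on those vertices, which we call the \emph{cycle of the tree}. It need not be a subgraph of $G$, and it consists of two parallel edges if it has two vertices. If the tree avoids $S$, then its cycle has at most twice as many edges crossing $(A,S,Z)$ as the tree has.

We will sample these trees, as Cheriyan and Salavatipour~\cite{CS} do for packing Steiner trees. The halving argument used below is borrowed from the work of Censor-Hillel, Ghaffari, Giakkoupis, Haeupler and Kuhn~\cite{CGGHK} on the connectivity of random subgraphs.

\medskip
\noindent\textbf{Proof of Proposition~\ref{prop::guess}:}
Let $\gamma=40L/K\leq1/2$. We generate $X$ in four steps, and put $X=\emptyset$ if a step fails.
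\begin{enumerate}[(1)]
\item Form $T$ by including each vertex independently with probability $\gamma$. Fail if some vertex of $G$ has no neighbor in $T$. Otherwise $|T|\geq2$.
\item Keep each tree of ${\cal T}(T)$ independently with probability $\gamma$. Let $\Gamma$ be the multigraph on $T$ formed by the cycles of the kept trees. Fail if $\Gamma$ is not $2L$-edge-connected.
\item By the theorem of Nash-Williams and Tutte (see~\cite{Diestel}), $\Gamma$ has $L$ edge-disjoint spanning trees. Choose one of these uniformly at random, and join every vertex outside $T$ to a uniformly random $G$-neighbor in $T$. This gives a tree $\tau$ on $V$.
\item Mark each edge of $\tau$ independently with probability $1/n$. There are exactly two sets $X$ for which the edges of $\tau$ leaving $X$ are the marked ones. Choose one of them uniformly at random.
\end{enumerate}

Fix a split $(A,S,Z)$ with $|S|\leq K/2$ and let $c=|E(A,Z)|$. Since $G-S$ is $(K-|S|)$-connected, $c\geq K/2$.

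Consider the \emph{modified} experiment in which vertices of $S$ are never put in $T$ and trees meeting $S$ are never kept. When $T\cap S=\emptyset$, at most $|S|$ trees meet $S$. Hence the probability of any outcome in the original experiment is at least
\begin{equation}\label{eq::ratio}
(1-\gamma)^{2|S|}\geq4^{-\gamma K}=2^{-80L}
\end{equation}
times its probability in the modified one. We now analyze the modified experiment.

Every vertex has at least $K/2$ neighbors outside $S$. So Step (1) fails with probability at most $ne^{-\gamma K/2}\leq1/8$.

Fix a set $T$ for which Step (1) succeeds, and call the trees which avoid $S$ \emph{available}. For every partition of $T$ into two nonempty parts, at least $K/2$ available trees meet both parts. Imagine choosing available trees in $10L$ independent rounds, each tree with probability $2/K$ per round. Suppose that the cycles chosen so far form $m\geq2$ components on $T$. In the next round each component is joined to another one with probability at least $1-1/e$. The expected new number of components is thus at most $(1+1/e)m/2\leq2^{-1/2}m$. So in every round the expectation of the number of components minus one is multiplied by at most $2^{-1/2}$. The final multigraph is therefore disconnected with probability at most $n2^{-5L}\leq2^{-4L}$. As $10L\cdot2/K=\gamma/2$, the same bound holds if each available tree is chosen just once, with probability $\gamma/2$.

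A sample of rate $\gamma/2$ can be obtained from the sample in Step (2) by discarding each tree with probability $1/2$. If Step (2) fails, then for some partition of $T$ fewer than $L$ kept trees meet both parts. These are all discarded with probability at least $2^{-L}$. Hence Step (2) fails with probability at most $2^L2^{-4L}\leq1/8$.

Let $N$ be the number of edges of $\tau$ which cross the split, with $N=0$ in case of failure. The expected number of crossing edges of $\Gamma$ is at most $2\gamma c$, so the edges of $\tau$ inside $T$ contribute at most $2\gamma c/L=80c/K$ to ${\mathbb E}N$. By symmetry among its neighbors outside $S$, a vertex is attached to a given neighbor with probability at most $2/K$. So the other edges of $\tau$ contribute at most $4c/K$. By Markov's inequality, with probability at least $1/2$ no step fails and $N\leq336c/K$.

In this case the vertices of $S$ are leaves of $\tau$, so $\tau-S$ is a tree on $A\cup Z$. With probability at least $n^{-N}(1-1/n)^{n-1}\geq n^{-N}/e$, the marked edges are exactly the crossing edges. Then one of the two choices of $X$ fits the split. By~\eqref{eq::ratio}, in the original experiment $X$ fits with probability at least
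\[
2^{-80L}\cdot\frac1{4e}\cdot n^{-336c/K}\geq2^{-84L-336Lc/K}\geq2^{-504Lc/K},
\]
where the last inequality uses $c\geq K/2$.
\hfill$\Box$

\section{Auxiliary games}
\label{sec::aux}

The first game in this section is needed for Theorem~\ref{th::share}. The other two subsections provide the matroids on which Maker plays in the proof of Theorem~\ref{th::linear}.

\subsection{A weighted game}

For $F\subseteq E$ and $0<x\leq1$ let
\[
\varphi_x(F)=(1-x)^{|F\cap M|}(1+x)^{|F\cap B|/b},
\]
where $0^0=1$. The next lemma is a form of the potential argument of Erd\H{o}s and Selfridge~\cite{ES} and of Beck~\cite{Beck82,BeckBook}.

\begin{lemma}\label{lem::potential}
Let finitely many sets $F_i\subseteq E$, weights $w_i\geq0$ and numbers $x_i\in(0,1]$ be given. In the $(1:b)$ game Maker can ensure that $\Phi=\sum_iw_i\varphi_{x_i}(F_i)$ is at most $2\sum_iw_i$ when the board is full.
\end{lemma}

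\begin{proof}
Maker always takes a free edge $e$ which maximizes $\sum_{i:\,e\in F_i}x_iw_i\varphi_{x_i}(F_i)$. If this maximum is $\Delta$, then his move lowers $\Phi$ by $\Delta$ and increases no term. If Breaker next takes $j\leq b$ edges of $F_i$, then the $i$th term is multiplied by $(1+x_i)^{j/b}\leq1+jx_i/b$. Summing over his edges, we see that he raises $\Phi$ by at most $\Delta$. Finally, Breaker's opening turn at most doubles $\Phi$.
\end{proof}

\subsection{A game on a linear matroid}

We use the following standard theorems; see~\cite[Chapter 11]{Oxley}. The first is due to Lehman~\cite{Lehman}, the next three to Edmonds, and the last to Edmonds and Rota. Here $Y$ is the ground set and $r,r_1,r_2$ are rank functions.
\begin{description}
\item[(M1)] If a matroid has two disjoint bases, then Maker, moving second, can claim a base in the unbiased game on its ground set.
\item[(M2)] A matroid has two disjoint bases if $|Y\setminus I|\geq2(r(Y)-r(I))$ for all $I\subseteq Y$.
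\item[(M3)] The set $Y$ is a union of $q$ independent sets if $|I|\leq qr(I)$ for all $I\subseteq Y$.
\item[(M4)] Two matroids on $Y$ have a common independent set of size $\min_I\big(r_1(I)+r_2(Y\setminus I)\big)$.
\item[(M5)] If $g$ is an integer-valued nondecreasing submodular function, then the sets $J$ such that $|I|\leq g(I)$ for all nonempty $I\subseteq J$ are the independent sets of a matroid.
\end{description}

The matroid in the next lemma is a minor of Kalai's hyperconnectivity matroid~\cite{Kalai}, a close relative of the rigidity matroid used in~\cite{GJKV}. We do not need it to have full rank.

\begin{lemma}\label{lem::linear}
Let $H$ be a graph on $V$, where $n>k$. Suppose that $m$ cliques of $H$, each of size at least $k$, cover all but $\ell$ vertices, and let $\mu=\max\{m-1,0\}$. Let $E'\subseteq E$ satisfy $|E'|>2k\ell+2k^2\mu$. Then there is a matroid on a nonempty set $F\subseteq E'$ which has two disjoint bases and the following property. If $I$ is a base, then a split of order less than $k$ which is crossed by no edge of $H\cup I$ is crossed by no edge of $F$.
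\end{lemma}

\begin{proof}
Choose vectors $p_v\in{\mathbb R}^k$, $v\in V$, any $k$ of which are linearly independent. For $y\in({\mathbb R}^k)^V$ let
\[
\omega_{uv}(y)=\langle y_u,p_v\rangle-\langle y_v,p_u\rangle,
\]
and let $W$ be the common kernel of the functionals $\omega_{uv}$ with $uv\in E(H)$.

Let $y\in W$ and let $X$ be one of the cliques. Define a matrix $Q$ by requiring $Qp_v=y_v$ for $k$ chosen vertices of $X$. The equations among these vertices show that $Q$ is symmetric. The equations between them and any other $v\in X$ then give $y_v=Qp_v$. Hence $\dim W\leq k\ell+m\binom{k+1}2$. Moreover, every $\omega_{uv}$ vanishes on the $\binom{k+1}2$-dimensional space of vectors $(Qp_v)_{v\in V}$ with $Q$ symmetric. So the restrictions $\omega_{uv}|_W$, $uv\in E'$, represent a matroid whose rank function satisfies $r(E')\leq k\ell+k^2\mu$.

Let $F\subseteq E'$ be minimal with $|F|>2r(F)$. Every proper subset $I$ of $F$ has $|I|\leq2r(I)$. By (M2), the restriction of the matroid to $F$ has two disjoint bases.

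Let $I$ be a base of $F$ and let $(A,S,Z)$ be a split as in the statement. Suppose that $uv\in F$ crosses it. As $|S|<k$, there is a vector $z$ which is orthogonal to $p_s$ for all $s\in S$, but to neither $p_u$ nor $p_v$. Put $y_w=\langle z,p_w\rangle z$ for $w\in Z\cup S$ and $y_w=0$ for $w\in A\cup S$; the two rules agree on $S$. The functional of every non-crossing pair vanishes on $y$. So $y\in W$, and the functionals of $I$, and hence those of $F$, vanish on $y$. But $\omega_{uv}(y)=\pm\langle z,p_u\rangle\langle z,p_v\rangle\neq0$, a contradiction.
\end{proof}

\subsection{A game on a count matroid}

In Lemma~\ref{lem::linear} each clique contributes about $k^2$ to the rank. The next matroid, which comes from Whiteley's work on scene analysis~\cite{Whiteley}, will let Maker join cliques at a cost of only $2k$ each.

Let $\Gamma$ be a bipartite multigraph with nonempty classes ${\cal X}$ and $V$. To distinguish it from $G$, we call its vertices \emph{nodes} and its edges \emph{bars}. For a set $J$ of bars, let ${\cal X}(J)$ and $V(J)$ be the sets of nodes it meets in the two classes, and let
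\[
f(J)=|V(J)|+2k(|{\cal X}(J)|-1).
\]
We call $J$ \emph{$q$-sparse} if $|I|\leq qf(I)$ for all nonempty $I\subseteq J$, and \emph{$q$-tight} if moreover $|J|=qf(J)$. By (M5), the $q$-sparse sets form a matroid. Note that a subset of $J$ with the same value of $f$ meets the same nodes as $J$.

\begin{lemma}\label{lem::count}
The following hold for every positive integer $q$.
\begin{enumerate}[(i)]
\item Every $q$-tight set $J$ is a disjoint union of $q$ sets, each of which is $1$-tight and meets all nodes of $J$.
\item Suppose that $\Gamma$ has more than $q(|V|+2k(|{\cal X}|-1))$ bars, with at most $q$ between any two nodes. Then it has a $q$-tight set $J$ with $|{\cal X}(J)|\geq2$.
\item If $J$ is $1$-tight and fewer than $2k$ nodes of $V$ are deleted, then ${\cal X}(J)$ lies in a single component of what remains of $J$.
\item Every $4$-tight set $J$ has a $2$-tight subset $J'$ on the same nodes whose degrees satisfy $d_{J'}(w)\leq\lceil d_J(w)/2\rceil$ for all $w\in V$.
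\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J_0\subseteq J$ and let $I$ be a maximal $1$-sparse subset of $J_0$. Single bars are $1$-tight. By submodularity, so is the union of two $1$-tight subsets of $I$ which share a bar. Hence the maximal $1$-tight subsets $I_1,\ldots,I_s$ of $I$ partition $I$. By the maximality of $I$, every bar of $J_0$ has both ends among the nodes of some $I_i$. Therefore $|J_0|\leq\sum_iqf(I_i)=q|I|$. By (M3), $J$ is a union of $q$ sets which are $1$-sparse. Each has size at most $f(J)$, so they are disjoint and each has size exactly $f(J)$.

(ii) Take a minimal nonempty set $J_0$ with $|J_0|>qf(J_0)$. The bound on multiplicities gives $|{\cal X}(J_0)|\geq2$. Delete one bar to obtain $J$. Then $J$ is $q$-sparse and $qf(J_0)\leq|J|\leq qf(J)\leq qf(J_0)$.

(iii) Otherwise $J$ can be partitioned into nonempty sets $J_1,J_2$ which share no node of ${\cal X}$ and fewer than $2k$ nodes of $V$. Then $|J|\leq f(J_1)+f(J_2)<f(J)$, a contradiction.

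(iv) By (i), $J$ is a union of two $2$-sparse sets. So every $I\subseteq J$ has rank at least $|I|/2$ in the matroid of $2$-sparse sets. The same holds in the partition matroid defined by the required degree bounds. By (M4), there is a common independent set of size $|J|/2=2f(J)$.
\end{proof}

\section{The biased $k$-vertex-connectivity game}
\label{sec::biased}

\noindent\textbf{Proof of Theorem~\ref{th::share}:}
Let $D=150\sqrt{hL}$. We may assume that $h\geq D$, that is,
\begin{equation}\label{eq::large}
K\geq22500(b+1)L.
\end{equation}
Maker's strategy is based on two random sets of edges. The first will exclude splits which are crossed by many edges of $G$, and the second will exclude the others. Let $X$ be the random set of Proposition~\ref{prop::guess}.
\begin{enumerate}[(1)]
\item Independently of $X$, choose a uniformly random set $Y\subseteq V$, and let $F_1=E(X\cap Y,Y\setminus X)$.
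\item Independently of $X$, choose a uniformly random pair $(a,z)\in V\times V$. If $a\in X$ and $z\notin X$, then fix $K$ internally disjoint paths from $a$ to $z$, and let $F_2$ consist of one edge of $E(X,V\setminus X)$ from each path. Otherwise let $F_2=\emptyset$.
\end{enumerate}
Let $x=D/(4h)\leq1/4$. Maker follows the strategy of Lemma~\ref{lem::potential}, with the probabilities of the possible values of $F_1$ and $F_2$ as weights. This strategy is deterministic, and at the end of the game
\begin{equation}\label{eq::final}
{\mathbb E}\,\varphi_1(F_1)+{\mathbb E}\,\varphi_x(F_2)\leq4.
\end{equation}

Suppose that some split $(A,S,Z)$ of order $s\leq h-D$ is crossed by no edge of Maker, and let $c=|E(A,Z)|$. Note that $s\leq K/2$.

Condition on the event that $X$ fits the split and $Y\cap S=\emptyset$. Then $F_1$ consists of the edges of $E(A,Z)$ with both ends in $Y$. All of these belong to Breaker, and their expected number is $c/4$. By Proposition~\ref{prop::guess}, Jensen's inequality and~\eqref{eq::large},
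\[
4\geq{\mathbb E}\,\varphi_1(F_1)\geq2^{-504Lc/K}\,2^{-s}\,2^{c/(4b)}\geq2^{c/(8b)-s}.
\]
Hence $c\leq8b(s+2)\leq8bh\leq8K$.

It follows that, with probability at least $2^{-4032L}n^{-2}\geq2^{-4034L}$, the set $X$ fits the split, $a\in A$ and $z\in Z$. In this event $|F_2|=K$, and every edge of Maker in $F_2$ has an end in $S$. Each vertex of $S$ lies on at most one of the $K$ paths. So $|F_2\cap M|\leq h-D$ and $|F_2\cap B|\geq K-h=bh$. Using $\ln(1\pm x)\geq\pm x-x^2$, we get
\[
\ln\varphi_x(F_2)\geq-(h-D)(x+x^2)+h(x-x^2)\geq Dx-2hx^2=\frac{D^2}{8h}>2800L.
\]
Since $4036\ln2<2800$, this gives ${\mathbb E}\,\varphi_x(F_2)>2^{2L}\geq4$, contrary to~\eqref{eq::final}. So the connectivity of Maker's graph is greater than $h-D$.

Finally, $h-D\geq k$ holds once $\sqrt h\geq75\sqrt L+\sqrt{5625L+k}$. The square of the right-hand side is at most $k+150\sqrt{kL}+22500L$.
\hfill$\Box$

\section{The unbiased $k$-vertex-connectivity game}
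\label{sec::unbiased}

Theorem~\ref{th::linear} follows from (M1) and the next result.

\begin{theorem}\label{th::matroid}
If $G$ is $200k$-connected, then there is a matroid on $E$ which has two disjoint bases and all of whose bases are $k$-connected spanning subgraphs of $G$.
\end{theorem}

Throughout this section $G$ is $200k$-connected and all splits have order less than $k$. We build the matroid as a direct sum. We first describe the partial sums which we allow, then give a way to extend them, and finally show that some extension is possible until the construction is complete.

\subsection{Systems of gadgets}

A \emph{gadget} is a matroid on a subset of $E$ which has two disjoint bases. A \emph{system} is a set of gadgets with disjoint ground sets. A split \emph{survives} the system if every gadget has a base with no crossing edge. It suffices to find a system which no split survives. Indeed, the direct sum of its gadgets, with all other edges as loops, then satisfies Theorem~\ref{th::matroid}.

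Given a system, let $H$ be the graph on $V$ whose edges are the pairs which cross no surviving split. It need not be a subgraph of $G$. Adding gadgets can only enlarge $H$, and our aim is to make $H$ complete. An edge of $G$ which is not in $H$ is \emph{lost} if it belongs to a gadget, and \emph{fresh} otherwise.

A \emph{body} is a maximal clique of $H$ with at least $53k$ vertices. For every surviving split $(A,S,Z)$, a body meets exactly one of $A$ and $Z$, which we call its \emph{side}. A \emph{fork} is a gadget consisting of two edges $wu$ and $wu'$, each of which is a base. Its \emph{center} is $w$ and its \emph{tips} are $u$ and $u'$.

\begin{lemma}\label{lem::bodies}
Every system has the following properties.
\begin{enumerate}[(i)]
\item Two distinct bodies have different sides in some surviving split. In particular, they share fewer than $k$ vertices.
\item Let $X$ be a body and let $w\notin X$. Then $w$ has fewer than $k$ $H$-neighbors in $X$, and the system has fewer than $k$ forks with center $w$ and both tips in $X$.
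\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise their union is a clique of $H$. When their sides differ, their intersection lies in $S$.

(ii) By the maximality of $X$, some surviving split has $w$ on the side opposite to $X$. Then $S$ contains all $H$-neighbors of $w$ in $X$, and a tip of every such fork. These tips are distinct because the forks are edge-disjoint.
\end{proof}

We have to control the lost edges, since they cannot be used again. A \emph{bundle} consists of a body $X$, a vertex $w\notin X$, a set of at most six edges of $G$ between $w$ and $X$, and a fork of the system formed by two of these edges. We call $(X,w)$ its \emph{pair}. A system is \emph{tidy} if there is a family of bundles, with distinct forks, such that the following hold.
\begin{description}
\item[(T1)] Every lost edge lies in a bundle of the family.
\item[(T2)] Let ${\cal P}$ be the set of pairs of these bundles. One can choose a bundle for each member of ${\cal P}$ so that the forks of the chosen bundles have pairwise disjoint sets of tips.
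\end{description}
For a tidy system we fix such a family and such a choice, and call the tips in (T2) \emph{reserved}. By Lemma~\ref{lem::bodies}(ii), there are at most $6k|{\cal P}|$ lost edges.

When gadgets are added, we \emph{update} the old bundles. We replace each body by the new body which contains it, and drop every bundle whose vertex $w$ now lies in its body. The edges of a dropped bundle lie in the new graph $H$. If several pairs become equal, we keep one of their chosen bundles as the chosen one. After the update (T2) still holds, and (T1) holds for the edges of the old gadgets.

Let ${\cal X}$ be the set of bodies and let $U$ be the set of vertices which lie in no body. Put
\[
m=|{\cal X}|,\qquad\mu=\max\{m-1,0\},\qquad\ell=|U|,\qquad\rho=\ell+2k\mu,
\]
and let $\sigma=\sum_{X\in{\cal X}}|X|-(n-\ell)$, which measures the overlap of the bodies.

A pair $(X,w)$, where $X$ is a body and $w\notin X$, is \emph{guarded} by a set $C\subseteq V$ if $w$ is on the side of $X$ in every surviving split with $S\cap(C\cup\{w\})=\emptyset$. The pair of a bundle is guarded by the tips of its fork. If $u\in X$ and $uw\in E(H)$, then $(X,w)$ is guarded by $\{u\}$.

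\begin{lemma}\label{lem::guards}
If ${\cal Q}$ is a set of pairs which are guarded by pairwise disjoint sets, then $|{\cal Q}|+\sigma\leq\rho$. In particular, $|{\cal P}|+\sigma\leq\rho$ for a tidy system.
\end{lemma}

\begin{proof}
We may assume that $m\geq1$. Form a simple bipartite graph on ${\cal X}\cup V$ with a bar $Xw$ whenever $w\in X$ or $(X,w)\in{\cal Q}$. It has $|{\cal Q}|+\sigma+n-\ell$ bars. If the lemma fails, this exceeds $n+2k(m-1)$. By Lemma~\ref{lem::count}(ii), there is then a $1$-tight set $J$ meeting at least two bodies.

Given a surviving split, delete every node $w\in V$ which lies in $S$ or belongs to a pair of ${\cal Q}$ whose guard meets $S$. At most $2|S|<2k$ nodes are deleted, and every remaining bar joins two nodes on the same side. By Lemma~\ref{lem::count}(iii), all bodies of ${\cal X}(J)$ have the same side. This holds for every surviving split, contrary to Lemma~\ref{lem::bodies}(i).
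\end{proof}

\subsection{Merging bodies}

A \emph{link} is a triple $(X,u,w)$, where $X$ is a body, $u\in X$, $w\notin X$ and $uw\in E$. Its \emph{tail} is $u$, its \emph{edge} is $uw$ and its \emph{pair} is $(X,w)$.

\begin{lemma}\label{lem::merge}
Suppose that a tidy system has a set of more than $4\rho$ links whose edges are distinct and fresh, whose tails are distinct and not reserved, and whose pairs are distinct. Then it extends to a tidy system with a strictly larger graph $H$.
\end{lemma}

\begin{proof}
Form a bipartite multigraph on ${\cal X}\cup V$. For each of the links $(X,u,w)$ add a \emph{real} bar $Xw$, which we identify with the edge $uw$. For each $w\notin U$ add four parallel \emph{virtual} bars between $w$ and one body containing it. There are more than $4\rho+4(n-\ell)=4(n+2k(m-1))$ bars. By Lemma~\ref{lem::count}(ii), there is a $4$-tight set $J$ meeting at least two bodies. Let $Y$ be the union of the bodies in ${\cal X}(J)$, and let $J'\subseteq J$ be given by Lemma~\ref{lem::count}(iv).

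By Lemma~\ref{lem::count}(i), the matroid of $1$-sparse subsets of $J'$ has two disjoint bases, and each of its bases is $1$-tight and meets all nodes of $J$. Contract the virtual bars. The result still has two disjoint bases, so it is a gadget on a set of fresh edges. Add it to the system.

Consider a split which survives the enlarged system, and a base of the new gadget with no crossing edge. This base, together with the virtual bars of $J'$, contains a $1$-tight set on all nodes of $J$. Delete every node $w\in V$ such that $w\in S$ or one of our links $(X,u,w)$ has $u\in S$. The tails are distinct, so fewer than $2k$ nodes are deleted. Every remaining bar of the $1$-tight set joins two nodes on the same side. By Lemma~\ref{lem::count}(iii), all bodies of ${\cal X}(J)$ have the same side. Hence $Y$ is a clique of the new graph $H$, whereas it was not a clique before.

It remains to restore tidiness. The real bars at nodes $w\in Y$ are edges inside $Y$, so they are not lost. Let $w\in V(J)\setminus Y$ and let $j=d_J(w)$. All bars of $J$ at $w$ are real, and $j\geq4$ by Lemma~\ref{lem::count}(i). At least $\lfloor j/2\rfloor$ of these bars lie outside $J'$. Form $\lfloor j/4\rfloor$ disjoint forks from them and add these forks to the system. At most $\lceil j/2\rceil\leq4\lfloor j/4\rfloor$ bars at $w$ lie in $J'$. Distribute them among the forks, at most four to each.

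Do this for all such $w$, and let $Y'$ be the body of the resulting system which contains $Y$. If $w\in Y'$, then none of these edges at $w$ is lost. Otherwise the forks at $w$, with the edges assigned to them, are bundles with pair $(Y',w)$. The tips of all new forks are distinct, and none of them was reserved. Together with the updated old bundles, the new bundles therefore satisfy (T1) and (T2).
\end{proof}

\subsection{Completing the construction}

\noindent\textbf{Proof of Theorem~\ref{th::matroid}:}
The empty system is tidy. Choose a tidy system for which $H$ has as many edges as possible. We first show that $U$ is small, and then use this to find links for Lemma~\ref{lem::merge}, unless $H$ is complete.

There are at most $2k\ell+2k^2\mu$ fresh edges. Otherwise Lemma~\ref{lem::linear} gives a gadget on a nonempty set $F$ of fresh edges, whose addition puts all of $F$ into $H$. No new edge would be lost, so the system would remain tidy after an update, contrary to its choice. By Lemma~\ref{lem::guards}, there are at most $6k\rho$ lost edges.

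Next we count the edges of $H$ which meet $U$. Take a maximal set of triples $(X,u,w)$ with $X\in{\cal X}$, $u\in X$, $w\in U$ and $uw\in E(H)$, in which the vertices $u$ are distinct and the pairs $(X,w)$ are distinct. By Lemma~\ref{lem::guards}, it has at most $\rho$ members. Let $W$ be the set of their vertices $u$. By maximality, an edge of $H$ which meets $U$ and is not contained in $U\cup W$ joins $w$ to $X$ for one of these pairs $(X,w)$. By Lemma~\ref{lem::bodies}(ii), there are at most $k\rho$ such edges.

At most $\frac{55}2k|U\cup W|$ edges of $H$ meet $U$ and lie inside $U\cup W$. To see this we use Mader's theorem in the form of~\cite[Theorem 1.4.3]{Diestel}: a graph of average degree $d\geq4k$ has a $(k+1)$-connected subgraph of average degree greater than $d-2k$. If the bound failed, these edges would contain a $(k+1)$-connected graph with more than $53k$ vertices. No surviving split separates two vertices of this graph, so they all lie in one body. But one of them is in $U$.

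At least $100k\ell$ edges of $G$ meet $U$, and each of them is fresh, lost or in $H$. Hence
\[
100k\ell\leq(2k\ell+2k^2\mu)+6k\rho+k\rho+\tfrac{55}2k(\ell+\rho)=64k\ell+71k^2\mu,
\]
and so $\ell\leq2k\mu$. If $m\leq1$, then $\ell=0$. Thus $V$ is a body and we are done.

Suppose that $m\geq2$. Then $\rho\leq4k\mu<4km$. For every body $X$ we have $|X|\geq53k$ and, by Lemma~\ref{lem::bodies}(i), $|V\setminus X|>52k$. So $E(X,V\setminus X)$ contains a matching of size $52k$: otherwise K\"onig's theorem gives fewer than $52k$ vertices whose deletion disconnects $G$. Fix such a matching for each body. This yields $52km>13\rho$ links with distinct pairs. We discard some of them in four steps.
\begin{enumerate}[(1)]
\item Discard the links whose tail lies in more than one body. There are at most $2\sigma$ of these. The remaining links have distinct tails.
\item Discard the links whose tail is reserved. There are at most $2|{\cal P}|$ of these.
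\item Discard the links $(X,u,w)$ whose edge is lost. Such an edge lies in a bundle with some pair $(X',w')\in{\cal P}$. Either $w'=u$, or $w'=w$ and $u\in X'$; in the latter case $X'=X$ by Step (1). Each member of ${\cal P}$ accounts for at most one link of each kind, so at most $2|{\cal P}|$ links are discarded.
\item Discard the links whose edge is in $H$. Their pairs are guarded by their tails, so there are at most $\rho$ of them by Lemma~\ref{lem::guards}.
\end{enumerate}
We have discarded at most $2\sigma+4|{\cal P}|+\rho\leq5\rho$ links, so more than $8\rho$ remain. Each edge belongs to at most two of them, so we can select more than $4\rho$ with distinct edges. Lemma~\ref{lem::merge} now contradicts the choice of the system.
\hfill$\Box$

\section{Thresholds and fast strategies}
\label{sec::cor}

\noindent\textbf{Proof of Corollary~\ref{cor::threshold}:}
The upper bounds are given by Theorems~\ref{th::share} and~\ref{th::linear}. For $K=(b+1)k-1$, add a vertex of degree $K$ to the complete graph on $n-1$ vertices. The result is $K$-connected, and by playing at the new vertex Breaker leaves Maker fewer than $k$ edges there. Hence $\kappa^*(n,k,b)\geq(b+1)k$.

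For $b\geq2$ we use the Box game theorem of Chv\'atal and Erd\H{o}s~\cite{CE} (see also~\cite{Book}). Given $m$ disjoint sets of size $K\leq(b-1)\sum_{i=1}^{m-1}1/i$, a player who takes $b$ elements per turn can occupy one of the sets against an opponent who takes one element per turn. Let $K=\lfloor(b-1)\ln(n/2)\rfloor\leq n/2$. The complete bipartite graph with parts of sizes $K$ and $n-K$ is $K$-connected. The stars at the vertices of the second part are at least $n/2$ disjoint sets of size $K$, so Breaker can isolate a vertex. Hence $\kappa^*(n,k,b)>(b-1)\ln(n/2)$.
\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary~\ref{cor::fast}:}
In case (i) put $K=200k$. Maker may restrict the game to any $K$-connected spanning subgraph $G'$ of $G$. Whenever Breaker fails to take a new edge of $G'$, Maker assigns him one. Maker then wins within $|E(G')|/2$ moves.

We choose $G'$ by the method of Cheriyan and Thurimella~\cite{CT}. Start with a spanning subgraph $F$ of minimum degree at least $K-1$, and add a minimal set of edges which makes it $K$-connected. By a theorem of Mader~\cite{Mader}, if deleting any one edge of a cycle destroys $K$-connectivity, then the cycle contains a vertex of degree $K$. So the added edges form a forest. We can always take $|E(F)|\leq(K-1)n$, which gives $|E(G')|\leq Kn$. If $G$ is regular, then by a theorem of Tutte~\cite{Tutte} it has a spanning subgraph $F$ with all degrees in $\{K-1,K\}$. This gives $|E(G')|\leq Kn/2+n$.
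\hfill$\Box$

\section{Concluding remarks and open problems}
\label{sec::open}

\begin{description}
\item[The constant in the unbiased game.] Theorem~\ref{th::share} gives the optimal constant $2$ when $k\gg\log n$, while Theorem~\ref{th::linear} gives the constant $200$ for all $n$. We conjecture that connectivity $(2+o(1))k$ suffices as $k\to\infty$, regardless of $n$. Our methods do not prove this. See~\cite{CCY} for recent work on the analogous question for the minimum degree.

\item[Strong games on arbitrary boards.] In the strong game both players try to build a $k$-connected spanning subgraph, and the first to do so wins. For $k=1$, Lehman's strategy wastes no move, so the first player wins on every $4$-edge-connected graph. For $k\geq2$, the method of~\cite{FH} needs a strategy for Maker which is optimal up to a single move, and Corollary~\ref{cor::fast} is not that precise. We do not know whether high connectivity of the board guarantees a first player's win, even for $k=2$.
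\end{description}

\end{document}
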